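# A short proof of the Torelli theorem for framed bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Gómez and Muñoz proved that the moduli space of rank $r$ framed bundles on a pointed curve $(X,x)$ determines $X$, $x$ and $r$. We give a direct proof that uses no other Torelli theorem. One Riemann–Roch computation shows that the least positive anticanonical degree of a rational curve through a general point is $2r$. The curves of that degree are parametrized by a bundle of flag varieties over $X\setminus\{x\}$, together with a projective plane when $r=2$. This recovers the rank, the curve and the point at once.

## Introduction

We work over $\mathbb C$. Let $X$ be a connected smooth projective curve of genus $g$, let $x\in X$, let $r\ge2$, and let $\xi$ be a line bundle of degree $d$. A *framed bundle* is a pair $(E,\varphi)$, where $E$ is a vector bundle of rank $r$ with $\det E\cong\xi$ and $\varphi:E_x\to\mathbb C^r$ is a nonzero linear map. It is *$\tau$-semistable* if every subbundle $0\ne G\subsetneq E$ satisfies
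$$\frac{\deg G-\epsilon\tau}{\operatorname{rk}G}\le\frac{d-\tau}{r},$$
where $\epsilon=0$ if $\varphi|_{G_x}=0$ and $\epsilon=1$ otherwise. It is *$\tau$-stable* if these inequalities are strict. Let $\mathcal M=\mathcal M^\tau_{X,x,r,\xi}$ be the moduli space of $\tau$-semistable framed bundles.

**Theorem.** *Suppose that $g\ge3$, $r\ge2$ and $0<\tau<1/(r-1)$. Let $(X',x',r',\xi',\tau')$ satisfy the same conditions, and let $\mathcal M'$ be its moduli space. If $\mathcal M\cong\mathcal M'$, then $r=r'$ and there is an isomorphism $X\to X'$ sending $x$ to $x'$.*

This is the main theorem of [BGM]. The range there is $0<\tau<\tau(r)=\frac1{(r-1)(r-1)!}$, which is contained in ours and gives the same moduli space.

### Previous proofs

I know of two proofs. Both pass through the moduli space $N$ of unframed bundles.

Biswas, Gómez and Muñoz [BGM] compute all vector fields on $\mathcal M$, using the stability of the projective Poincaré bundle and the absence of vector fields on $N$. This recovers the action of $\mathrm{PGL}_r$. A codimension estimate and the Picard group of $N$ then let them identify the GIT quotient with $N$. Finally they apply two theorems of Kouvidakis and Pantev [KP]. The Torelli theorem for $N$ recovers $X$, and the classification of the automorphisms of $N$ is used to recover $x$.

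Alfaya and Biswas [AB] extend the theorem to generic $\tau$ when $g\ge\max\{2+\tau,4\}$, and they also compute $\operatorname{Aut}\mathcal M$. They rely on a classification of isomorphisms between large open subsets of the spaces $N$, which they prove using the Hitchin system. We do not reprove their extensions.

### What is new

The proof below uses none of these ingredients, and $N$ does not appear in it. Its inputs are the existence of $\mathcal M$ as a fine moduli space, first-order deformation theory of bundles, and textbook algebraic geometry.

Hecke curves come from work of Narasimhan and Ramanan [NR2]. The idea of recovering $X$ from them is due to Hwang and Ramanan [HR] and to Sun [S], who characterized them in $N$ by their degree. We follow that strategy, without using their theorems, and add two observations.

1. In $\mathcal M$, the Hecke curves of minimal degree occur at every point of $X$ *except* $x$. So the marked point needs no separate argument.
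2. The degree of a rational curve through $(E,\varphi)$ is a sum of explicit weights of subsheaves of the single bundle $E$ (Lemma 2). This is a framed counterpart of Sun's degree formula, and the classification of minimal curves can be read off from it.

The framing adds a term to each weight. That term removes the exceptional case $g=3$, $r=2$, $d$ even, in which the unframed classification fails [Liu].

## 1. The moduli space and its general point

For a coherent sheaf $G$ on $X$, put
$$\delta(G)=d\operatorname{rk}G-r\deg G .$$
This is additive in exact sequences. A bundle $E$ of rank $r$ and degree $d$ is semistable exactly when $\delta(G)\ge0$ for all $G\subset E$.

For a subbundle $G$ of rank $k$, the $\tau$-semistability inequality reads $\delta(G)+\tau(r\epsilon-k)\ge0$. Here $\delta(G)$ is an integer and $0<|\tau(r\epsilon-k)|<1$. So every $\tau$-semistable pair is $\tau$-stable, and the condition does not depend on $\tau$ in our range. Moreover:

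* if $(E,\varphi)\in\mathcal M$, then $E$ is semistable;
* if $E$ is semistable and $\varphi$ is invertible, or if $E$ is stable and $\varphi\neq0$, then $(E,\varphi)\in\mathcal M$.

In particular $\mathcal M$ is nonempty.

By Huybrechts and Lehn [HL, Theorem 0.1], stable framed modules have a fine moduli space. (They allow torsion and test all subsheaves, which makes no difference when $\tau<1$.) Thus a morphism $u:S\to\mathcal M$ is the same as an isomorphism class of pairs
$$\big(\mathcal E,\ \Phi:\mathcal E_x\to\mathcal O_S^{\,r}\big),$$
where $\mathcal E$ is a vector bundle on $X\times S$, its determinant is $\xi$ up to a line bundle from $S$, and the pair is fibrewise $\tau$-stable. Here and below, $\mathcal E_y=\mathcal E|_{\{y\}\times S}$.

The stack of bundles with determinant isomorphic to $\xi$ is smooth. At $E$, its infinitesimal automorphisms are $H^0(\mathcal End\,E)$ and its first-order deformations are $H^1(\mathcal End_0E)$, where $\mathcal End_0$ denotes traceless endomorphisms. The space $\mathcal M$ is open in the vector bundle over this stack with fibre $\operatorname{Hom}(E_x,\mathbb C^r)$. Hence $\mathcal M$ is smooth, its tangent space at $(E,\varphi)$ surjects onto $H^1(\mathcal End_0E)$, and in K-theory
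$$[u^*T_{\mathcal M}]=[\mathcal Hom(\mathcal E_x,\mathcal O_S^{\,r})]-[Rp_*\mathcal End\,\mathcal E]-[H^1(\mathcal O_X)\otimes\mathcal O_S].\tag{1}$$
Here $p:X\times S\to S$ is the projection, and the last term accounts for the fixed determinant. We write $q$ for the projection to $X$.

Call a point $(E,\varphi)\in\mathcal M$ **good** if $\varphi$ is invertible and
$$\delta(G)\ge r\quad\text{for every subsheaf }G\subset E\text{ with }0<\operatorname{rk}G<r.\tag{2}$$
The next lemma is a case of a classical bound on subbundles of a general bundle; see [La].

**Lemma 1.** *The good points form a dense open subset of $\mathcal M$.*

*Proof.* Invertibility of $\varphi$ is an open dense condition.

A subsheaf $G$ violating (2) has $0\le\delta(G)<r$. It is a subbundle, since otherwise saturating it would make $\delta$ negative. There are finitely many possibilities for its rank $k$ and its degree. So the triples $(E,\varphi,G)$ form a relative Quot scheme $Q$, projective over $\mathcal M$. We must show that the closed image of $Q$ has empty interior.

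If not, generic smoothness gives a point $(E,\varphi,G)$ at which every tangent vector to $\mathcal M$ lifts to $Q$. The obstruction map
$$H^1(\mathcal End_0E)\to H^1(\mathcal Hom(G,E/G))$$
is then zero. It is also surjective, because it comes from a surjection of sheaves on a curve. So its target vanishes, and
$$0\le\chi(\mathcal Hom(G,E/G))=\delta(G)-k(r-k)(g-1).\tag{3}$$
This gives $\delta(G)\ge2(r-1)\ge r$, a contradiction. ∎

## 2. The degree of a rational curve

Fix a good point $m=(E,\varphi)$. A *curve through $m$* is a morphism $u:\mathbb P^1\to\mathcal M$ with $u(0)=m$, considered up to reparametrization. Its *degree* is $\deg u=\deg u^*T_{\mathcal M}$.

Let $(\mathcal E,\Phi)$ be the corresponding family on $X\times\mathbb P^1$. Write $\mathcal E(n)=\mathcal E\otimes p^*\mathcal O(n)$ and $F_n=q_*\mathcal E(n)$. Restriction to $X\times\{0\}$ gives exact sequences
$$0\to F_{n-1}\to F_n\to E\to R^1q_*\mathcal E(n-1),$$
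and hence subsheaves $G_n=F_n/F_{n-1}\subset E$. They have three properties.

* We have $G_n\subset G_{n+1}$, by multiplying with a linear form that does not vanish at $0$.
* We have $G_n=E$ for $n\gg0$, by Serre vanishing.
* We have $F_{-1}=0$, so $G_0=F_0$. Indeed, $\Phi:\mathcal E_x\to\mathcal O^r$ is invertible at $0$, hence injective, so $H^0(\mathcal E_x(-1))=0$. By semicontinuity $H^0(\mathcal E_y(-1))=0$ for general $y$. So the torsion-free sheaf $F_{-1}$ vanishes.

Put $b=-\deg\mathcal E_x$, so that $\det\mathcal E\cong\xi\boxtimes\mathcal O(-b)$. Define the *weight* of a subsheaf $G\subset E$ by
$$w(G)=2\delta(G)+r(r-\operatorname{rk}G).$$

**Lemma 2.** *We have*
$$b=\sum_{n\ge0}(r-\operatorname{rk}G_n)\qquad\text{and}\qquad\deg u=\sum_{n\ge0}w(G_n).$$

*Proof.* Let $c=\int\operatorname{ch}_2(\mathcal E)$. Since $c_1(\mathcal E)^2=-2db$, Grothendieck–Riemann–Roch for $p$ gives
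$$\deg Rp_*\mathcal End\,\mathcal E=\int\operatorname{ch}_2(\mathcal End\,\mathcal E)=2rc+2db.$$
By (1),
$$\deg u=rb-2(db+rc).\tag{4}$$
For $n\gg0$, Grothendieck–Riemann–Roch for $q$ gives
$$\operatorname{rk}F_n=r(n+1)-b,\qquad\deg F_n=d(n+1)+c,$$
so $\delta(F_n)=-(db+rc)$. Now $F_n$ has a filtration with quotients $G_0,\dots,G_n$. Therefore $\sum_i(r-\operatorname{rk}G_i)=b$ and $\sum_i\delta(G_i)=-(db+rc)$. Substitute these in (4). ∎

Using (2) for the middle row, the weights are as follows.

| subsheaf $G\subset E$ | weight $w(G)$ |
|---|---|
| $\operatorname{rk}G=r$ | $2r\cdot\operatorname{length}(E/G)$ |
| $0<\operatorname{rk}G<r$ | at least $3r$ |
| $G=0$ | $r^2$ |

Every $G\ne E$ has weight at least $2r$. Hence **a curve through $m$ has degree $0$ or degree at least $2r$**. If its degree is $2r$, then $G_n=E$ for all $n\ge1$, and one of the following holds:

* **(H)** $E/G_0$ has length one, and $b=0$;
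* **(V)** $r=2$, $G_0=0$, and $b=2$.

## 3. The curves of degree $2r$

We construct curves of both types and then show that there are no others. Projective spaces parametrize lines.

**Hecke curves.** Put $X^\circ=X\setminus\{x\}$. Choose $y\in X^\circ$ and a subsheaf $F\subset E$ with $E/F\cong\mathbb C_y$. Let
$$P_F=\mathbb P\big(F(y)/F\big)\cong\mathbb P^{r-1}.$$
A point $\ell\in P_F$ defines a bundle $F\subset E^\ell\subset F(y)$ with $E^\ell/F=\ell$. This bundle has determinant $\xi$. It equals $E$ near $x$, so it carries the invertible framing $\varphi$. It is also semistable: if $G\subset E^\ell$ and $0<\operatorname{rk}G<r$, then $\delta(G)\ge\delta(G\cap F)-r\ge0$ by (2).

The $E^\ell$ form a vector bundle $\mathcal H\subset q^*F(y)$ on $X\times P_F$, with an exact sequence
$$0\to q^*F\to\mathcal H\to\mathcal O_{\{y\}\times P_F}(-1)\to0.\tag{5}$$
We obtain a morphism $h_F:P_F\to\mathcal M$ that sends the point $E/F$ to $m$. The pullback of $\mathcal H$ by a map $v:\mathbb P^1\to P_F$ of degree $e$ has $b=0$ and $c=-e$. So (4) gives
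$$\deg(h_F\circ v)=2re.\tag{6}$$

A *Hecke curve* is the restriction of some $h_F$ to a line through the point $E/F$. It has degree $2r$. We call $y$ its *support*. The support depends only on the morphism to $\mathcal M$: by (5), it is the only point $y\in X$ for which $\mathcal E_y$ is a nontrivial bundle on $\mathbb P^1$.

**Vertical lines.** Suppose $r=2$. By (2), $E$ is stable. So $E\boxtimes\mathcal O(-1)$, with its tautological framing, defines a morphism $\mathbb P\operatorname{Hom}(E_x,\mathbb C^2)\to\mathcal M$. A *vertical line* is its restriction to a line through $[\varphi]$. It has $b=2$ and $c=-d$, so its degree is $4=2r$.

**Proposition 3.** *The least positive degree of a curve through $m$ is $2r$. The curves of that degree are the Hecke curves and, if $r=2$, the vertical lines.*

*Proof.* It remains to identify the curves in cases (H) and (V).

*Case (H).* Put $F=G_0=q_*\mathcal E$, and let $y\in X$ be the point with $E/F\cong\mathbb C_y$. The evaluation map $\alpha:q^*F\to\mathcal E$ restricts on $X\times\{0\}$ to the inclusion $F\subset E$. Since $b=0$, its determinant is a section of $q^*\mathcal O_X(y)$, and so is pulled back from $X$. The divisor of $\det\alpha$ is therefore the reduced fibre $\{y\}\times\mathbb P^1$.

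Near any point of this fibre, $\alpha$ thus has the form $\operatorname{diag}(1,\dots,1,z)$ in suitable local bases, where $z$ is a local parameter at $y$. It follows that $q^*F\subset\mathcal E\subset q^*F(y)$, and that $\mathcal E/q^*F$ is a line subbundle of $(F(y)/F)\otimes\mathcal O_{\mathbb P^1}$. This subbundle defines a map $v:\mathbb P^1\to\mathbb P(F(y)/F)$ with $v(0)=E/F$.

Since $b=0$, the injection $\Phi:\mathcal E_x\to\mathcal O^r$ is an isomorphism. By cohomology and base change, $\alpha$ is an isomorphism along $\{x\}\times\mathbb P^1$. **Hence $y\ne x$.** Finally, $\Phi\circ\alpha:F_x\otimes\mathcal O\to\mathcal O^r$ is a map of trivial bundles on $\mathbb P^1$. So it is constant, with value $\varphi$. Thus $u=h_F\circ v$, and $v$ has degree one by (6).

*Case (V).* Here $F_0=0$ and $F_1=G_1=E$. Evaluation gives a map $E\boxtimes\mathcal O(-1)\to\mathcal E$ that is an isomorphism on $X\times\{0\}$. Both bundles have determinant $\xi\boxtimes\mathcal O(-2)$, so it is an isomorphism everywhere. Then $\Phi$ is a nowhere vanishing section of $\operatorname{Hom}(E_x,\mathbb C^2)\otimes\mathcal O(1)$, so $u$ is a vertical line. ∎

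## 4. Proof of the theorem

By a *family* we mean a $\mathbb P^1$-bundle $C\to S$ over a smooth connected variety, with a morphism $C\to\mathcal M$ that makes every fibre a curve of degree $2r$ through $m$. We need two examples.

* If $r=2$, the vertical lines form a family over $\mathbb P^2$.
* The Hecke curves form a family over the variety $B$ of triples $(y,F,L)$, where $L\subset P_F$ is a line through $E/F$. The pairs $(y,F)$ form the $\mathbb P^{r-1}$-bundle $\mathbb P(E^\vee)|_{X^\circ}$, and $B$ is a $\mathbb P^{r-2}$-bundle over it. So $\pi:B\to X^\circ$ is Zariski locally trivial, with connected projective fibres. The family is constructed as in (5), with the point $y$ replaced by the graph of $\pi$, which is a Cartier divisor in $X\times B$.

**Lemma 4.** *In any family, either all members are vertical lines or all are Hecke curves. In the second case, the support is a morphism $S\to X^\circ$.*

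*Proof.* The integer $b$ is constant in a family, and it distinguishes the two types. In the second case, the graph $\Gamma\subset S\times X$ of the support consists of the points $(s,y)$ such that the universal bundle is nontrivial on $\{y\}\times C_s$. Triviality of a bundle on $\mathbb P^1$ is an open condition, so $\Gamma$ is closed. Give it the reduced structure. The projection $\Gamma\to S$ is proper and bijective. As $S$ is smooth and the characteristic is zero, it is an isomorphism by Zariski's main theorem. ∎

*Proof of the Theorem.* Let $\Psi:\mathcal M\to\mathcal M'$ be an isomorphism. By Lemma 1 we can choose a good point $m$ such that $m'=\Psi(m)$ is also good. Composition with $\Psi$ is a degree-preserving bijection from curves through $m$ to curves through $m'$. Proposition 3 gives $2r=2r'$, so $r=r'$.

We claim that $\Psi$ takes Hecke curves to Hecke curves. Otherwise $r=2$ and, by Lemma 4 applied to the image of the family over $B$, it takes every Hecke curve to a vertical line. Now apply $\Psi^{-1}$ to the vertical lines through $m'$. This gives a family over $\mathbb P^2$ that contains every Hecke curve through $m$. By Lemma 4, its support is a surjective morphism $\mathbb P^2\to X^\circ$. This is impossible because $X^\circ$ is an affine curve, and the claim follows.

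By Lemma 4, the rule $u\mapsto\operatorname{supp}(\Psi\circ u)$ is now a morphism $B\to X'^\circ=X'\setminus\{x'\}$. Its target is affine, so it is constant on the fibres of $\pi$. Since $\pi$ has local sections, it descends to a morphism $\sigma:X^\circ\to X'^\circ$ with
$$\sigma(\operatorname{supp}u)=\operatorname{supp}(\Psi\circ u)$$
for every Hecke curve $u$ through $m$.

The same construction for $\Psi^{-1}$ gives a morphism $X'^\circ\to X^\circ$. Every point of $X^\circ$ or $X'^\circ$ is the support of a Hecke curve, so the displayed identity shows that the two morphisms are inverse to each other. The isomorphism $\sigma$ extends to an isomorphism $X\to X'$ of the smooth completions, which must send the missing point $x$ to the missing point $x'$. ∎

**Remark (genus two).** The hypothesis $g\ge3$ was needed only in the last line of the proof of Lemma 1. If $g=2$, then (3) and $\delta(G)<r$ force $k\in\{1,r-1\}$ and $\delta(G)=r-1$. Since $\delta(G)\equiv kd\pmod r$, this requires $d\equiv\pm1\pmod r$. So the theorem remains true if either curve has genus two, provided that its data satisfy $d\not\equiv\pm1\pmod r$. This includes $r=2$ and $\xi=\mathcal O_X$, where the unframed moduli space is $\mathbb P^3$ for every $X$ [NR1] and so does not determine the curve.

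## References

Of these works, the proof of the theorem uses only [HL].

[AB] D. Alfaya and I. Biswas, *Automorphism group of a moduli space of framed bundles over a curve*, Geom. Dedicata 211 (2021), 71–104; arXiv:1802.01867.

[BGM] I. Biswas, T. L. Gómez and V. Muñoz, *Torelli theorem for the moduli space of framed bundles*, Math. Proc. Cambridge Philos. Soc. 148 (2010); arXiv:0808.1996.

[HL] D. Huybrechts and M. Lehn, *Framed modules and their moduli*, Internat. J. Math. 6 (1995), 297–324.

[HR] J.-M. Hwang and S. Ramanan, *Hecke curves and Hitchin discriminant*, Ann. Sci. École Norm. Sup. (4) 37 (2004), 801–817.

[KP] A. Kouvidakis and T. Pantev, *The automorphism group of the moduli space of semistable vector bundles*, Math. Ann. 302 (1995), 225–268.

[La] H. Lange, *Zur Klassifikation von Regelmannigfaltigkeiten*, Math. Ann. 262 (1983), 447–459.

[Liu] M. Liu, *Remarks on minimal rational curves on moduli spaces of stable bundles*, arXiv:1505.00629.

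[NR1] M. S. Narasimhan and S. Ramanan, *Moduli of vector bundles on a compact Riemann surface*, Ann. of Math. (2) 89 (1969), 14–51.

[NR2] M. S. Narasimhan and S. Ramanan, *Geometry of Hecke cycles I*, in *C. P. Ramanujam: A Tribute*, Springer, 1978, 291–345.

[S] X. Sun, *Minimal rational curves on moduli spaces of stable bundles*, Math. Ann. 331 (2005), 925–937; earlier version arXiv:math/0310066.
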